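# Relative equilibrium states under weak specification: uniqueness and the Bernoulli property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoo proved that, for a factor code on an irreducible shift of finite type, a Hölder potential has a unique relative equilibrium state over each Hölder equilibrium state of the factor. He left open whether this measure is Bernoulli. We show that it is Bernoulli up to a finite period, and weak Bernoulli when the shift is mixing. Moreover, we prove both uniqueness and the Bernoulli property for every subshift with weak specification and all potentials with the Bowen property.

## 1. Introduction

Subshifts are two-sided and have finite alphabets. We write $\mathcal L(X)$ for the language of $X$, including the empty word, $\mathcal L_n(X)$ for its words of length $n$, and $[u]$ for the cylinder of $u$ at position $0$. The entropy of the $n$-block distribution of $\mu$ is $H_n(\mu)$.

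A subshift $X$ has *weak specification* if there is $\tau$ such that, for all $u,u'\in\mathcal L(X)$, some word $c$ with $|c|\le\tau$ satisfies $ucu'\in\mathcal L(X)$. This property passes to factors. It holds for all irreducible sofic shifts and for uncountably many non-sofic shifts.

A continuous function $\phi$ is *Bowen* if $|S_n\phi(x)-S_n\phi(x')|$ is bounded over all $n,x,x'$ with $x_{[0,n)}=x'_{[0,n)}$. Hölder functions are Bowen.

Let $\pi:X\to Y$ be a factor code and $\nu$ an invariant measure on $Y$. A *relative equilibrium state* of $\phi$ over $\nu$ is an invariant measure maximizing $h(\mu)+\int\phi\,d\mu$ subject to $\pi\mu=\nu$.

### Previous results

Suppose $X$ is an irreducible shift of finite type (SFT).

- Tuncel [T] showed that Markov measures lift uniquely through finite-to-one codes.
- Over a fully supported ergodic measure, the number of ergodic relative equilibrium states of a regular potential is at most the class degree [PQS, AQ, AAY]. These states have full support [Y1, An].
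- Yoo [Y2] factored every $\pi$ into a code of class degree one followed by a finite-to-one code. He deduced uniqueness for Hölder $\phi$ over Hölder equilibrium states, answering a question of Boyle and Petersen [BP]. He listed as open the problems of describing this measure and of deciding whether it is Bernoulli.
- Antonioli, Hong and Quas [AHQ] later identified the number of ergodic relative equilibrium states, counted with multiplicity, as the dimension of a leading Oseledets space.

Under weak specification, Feng [F] proved uniqueness of *weighted* equilibrium states. There the measure on $Y$ is selected by the optimization, rather than prescribed.

### New results

**Theorem 1.** *Let $X$ have weak specification and let $\pi:X\to Y$ be a factor code. Let $\phi$ and $\psi$ be Bowen functions on $X$ and $Y$, and let $\nu$ be the equilibrium state of $\psi$.*

*(a) There is exactly one relative equilibrium state $\mu$ of $\phi$ over $\nu$. It is ergodic and fully supported.*

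*(b) $\sup_n\,(H_n(\mu)-nh(\mu))<\infty$.*

*(c) The system $(X,\mu,\sigma)$ is isomorphic to the product of a Bernoulli shift and a finite cyclic permutation. If $X$ is topologically mixing, then $\mu$ is weak Bernoulli, and hence Bernoulli.*

We count a one-point system as Bernoulli. Since $\mu$ has full support, it follows that $\mu$ is Bernoulli *if and only if* $X$ is mixing.

Part (a) removes the finite type hypothesis from Yoo's uniqueness theorem, and part (c) answers his Bernoulli question. To our knowledge, (b) and (c) are new even for general codes between mixing SFTs with $\phi=0$ and $\nu$ Markov.

Class degree theory relies on the finite type property. We use the following substitute for class degree one.

**Definition.** Let $\pi:X\to Y$ be a one-block factor code. A nonempty word $s\in\mathcal L(X)$ is a *gate* if for every $K$ there is $W\in\mathcal L(Y)$ with the following property. Whenever $us,su'\in\mathcal L(X)$, $|z|,|z'|\le K$, and
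$$V=\pi(us)\,z\,W\,z'\,\pi(su')\in\mathcal L(Y),$$
the word $V$ has a preimage in $\mathcal L(X)$ that begins with $u$ and ends with $u'$.

The next theorem is an analogue of Yoo's decomposition, at the price of an almost one-to-one extension of $X$.

**Theorem 2.** *Let $X$ have weak specification and let $\pi:X\to Y$ be a factor code. There are subshifts $\widetilde X,\widetilde Y$ with weak specification and one-block factor codes*
$$\alpha:\widetilde X\to X,\qquad \tilde\pi:\widetilde X\to\widetilde Y,\qquad \beta:\widetilde Y\to Y,\qquad \pi\alpha=\beta\tilde\pi,$$
*with the following properties.*

- *The code $\tilde\pi$ has a gate.*
- *The codes $\alpha,\beta$ are boundedly finite-to-one, and $\alpha$ is one-to-one over doubly transitive points.*
- *If $X$ is mixing, then for every sufficiently large $g$, any two words of $\widetilde X$ can be joined by a word of length exactly $g$.*

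To describe $\mu$, suppose $\pi$ is one-block and set
$$\Phi(u)=\sup_{[u]}e^{S_{|u|}\phi},\qquad Z(v)=\sum_{\pi u=v}\Phi(u),\qquad \gamma(u)=\nu[\pi u]\,\frac{\Phi(u)}{Z(\pi u)}.$$
Then $\gamma$ is a probability on each $\mathcal L_n(X)$. Let $|u|_w$ be the number of occurrences of $w$ in $u$. For $A\subset\mathcal L_k(X)$, let $[A]$ be the union of the corresponding cylinders.

**Theorem 3.** *In Theorem 1, suppose that $\pi$ is one-block and has a gate. Then*
$$\mu[w]=\lim_{n\to\infty}\frac1n\sum_{u\in\mathcal L_n(X)}\gamma(u)\,|u|_w,\tag{1}$$
*and there are $C,\theta>0$ such that*
$$C^{-1}\gamma(A)\le\mu[A]\le C\gamma(A)^\theta\qquad\text{for all }k\text{ and all }A\subset\mathcal L_k(X).\tag{2}$$
*For general $\pi$, the measure $\mu$ is the image under $\alpha$ of the measure obtained in this way from $(\tilde\pi,\phi\circ\alpha,\psi\circ\beta)$.*

The main estimate is that, for a code with a gate, $\int\log Z(y_{[0,n)})\,d\nu$ is linear in $n$ up to a bounded error. This can fail without a gate. Take the code $\pi(x)_i=x_i+x_{i+1}\bmod 2$ on $\{0,1,2\}^{\mathbb Z}$ from [AHQ], with $\phi=\psi=0$. In the two-block presentation, $Z=2^k+2^{n+1-k}$ with $k-1$ binomially distributed, so the error has order $\sqrt n$. Thus our argument needs a decomposition even for full shifts.

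## 2. Preliminaries

We use three known facts.

**(F1)** On a subshift with weak specification, a Bowen function $\psi$ has a unique equilibrium state $\nu$. It is ergodic, and $\nu[v]$ is within a constant factor of $\sup_{[v]}\exp(S_{|v|}\psi-|v|P(\psi))$ for every word $v$ in the language. See [Bo], and [F, §5] for weak specification.

**(F2)** Let $\pi$ be one-block and $\nu$ ergodic. Put
$$\Lambda_n=\int\log Z(y_{[0,n)})\,d\nu,\qquad \Lambda=\lim_n\Lambda_n/n.$$
Then
$$\max_{\pi\mu=\nu}\Big(h(\mu)+\int\phi\,d\mu\Big)=h(\nu)+\Lambda.$$
The maximizers form a nonempty compact convex set whose extreme points are ergodic. Every subsequential limit of the right side of (1), taken simultaneously for all $w$, defines a maximizer. This form of the relative variational principle, including the last assertion, is proved in [F, §3].

**(F3)** Invariant measures lift through factor codes. Boundedly finite-to-one factor codes preserve the entropy of every invariant measure.

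In the setting of Theorem 1 with $\pi$ one-block, (F1) and the Bowen property give constants $B,Q\ge1$ such that, for $uu'\in\mathcal L(X)$ and $vv'\in\mathcal L(Y)$,
$$Q^{-1}\le\frac{\nu[vv']}{\nu[v]\nu[v']}\le Q,\qquad Q^{-1}\le\frac{\Phi(uu')}{\Phi(u)\Phi(u')}\le1,\tag{3}$$
$$Z(vv')\le Z(v)Z(v'),\qquad B^{-|u|}\le\Phi(u)\le Z(\pi u)\le B^{|u|}.\tag{4}$$
Consequently,
$$\gamma(uu')\ge Q^{-2}\gamma(u)\gamma(u').\tag{5}$$

A word $w$ is *synchronizing* if $aw,wb\in\mathcal L(X)$ implies $awb\in\mathcal L(X)$. Any word containing a synchronizing word is synchronizing.

Weak specification provides such a word, by the following argument of Bertrand [Be]. Choose $u,u'$ for which the nonempty set $\{c:|c|\le\tau,\ ucu'\in\mathcal L(X)\}$ is as small as possible. Extending $u$ to the left and $u'$ to the right cannot change this set. Hence $ucu'$ is synchronizing for each $c$ in it.

## 3. A finite structure attached to a submonoid

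Let $N$ be a submonoid of a monoid $M$, and let $F\subset M$ be finite. Assume that for every $v\in M$:

**(M1)** $MvM$ meets $N$.

**(M2)** If $vM$ meets $N$, so does $vF$. If $Mv$ meets $N$, so does $Fv$.

Define
$$R=\{r\in M: rzM\text{ meets }N\text{ for all }z\in M\},$$
$$L=\{l\in M: Mzl\text{ meets }N\text{ for all }z\in M\}.$$
Note that $NRM\subset R$ and $MLN\subset L$.

**Proposition 4.** *There are elements $m\in N\cap R\cap L$ and $q\in M$, a right action of $M$ on a set $\Omega$, and a point $o\in\Omega$ such that:*

*(i) $onm=o$ for all $n\in N$.*

*(ii) The set $D=\Omega q$ is finite, and every $z\in M$ acts injectively on $D$.*

*(iii) For all finite $R_0\subset R$ and $L_0\subset L$ there is $W_0\in M$ such that, for $r\in R_0$ and $l\in L_0$,*
$$o\,rW_0l\,m=o\quad\Longrightarrow\quad rW_0l\in N.$$

The relation used in Step 3 below is modelled on the stability relation from the road colouring problem [CKK].

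*Proof.* **Step 1: the element $m$.** The set $F(v)=\{a\in F: avM\text{ meets }N\}$ is nonempty by (M1) and (M2), and $F(vz)\subset F(v)$. If $|F(v)|$ is minimal and $a\in F(v)$, then $av\in R$. Multiplying on the right gives some $m_1\in R\cap N$. Symmetrically there is $m_2\in L\cap N$. Put $m=m_1m_2$.

**Step 2: an intersection property.** Let $A(v)=\{z\in M:vz\in N\}$. Then $A(v)\subset A(nv)$ for $n\in N$. If $A(v)$ and $A(v')$ are disjoint, so are $A(vz)$ and $A(v'z)$. We claim that
$$r,r'\in R,\quad A(r)\cup A(r')\subset A(v)\quad\Longrightarrow\quad A(r)\cap A(r')\neq\emptyset.\tag{6}$$

For every $r\in R$, the set $A(r)$ meets $F$. So there is a family $r_1,\dots,r_k\in R$ of maximal size whose sets $A(r_i)$ are pairwise disjoint. Choose $b$ with $r_1b\in N$. Then $A(v)\subset A(r_1bv)$. If (6) failed, then $r,r',r_2bv,\dots,r_kbv$ would be a larger such family.

**Step 3: the action.** For $r,r'\in R$, write $r\approx r'$ if $A(rz)\cap A(r'z)\ne\emptyset$ for all $z\in M$. This relation is reflexive, symmetric and invariant under right multiplication. Also $nr\approx r$ for $n\in N$.

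For transitivity, let $r\approx r'\approx r''$. By right invariance it suffices to show that $A(r)$ meets $A(r'')$. Choose $z$ with $rz,r'z\in N$, and then $z'$ with $r'zmz',\,r''zmz'\in N$. For $w=zmz'm$ we have
$$A(mz'm)\subset A(rw)\cap A(r'w),\qquad A(m)\subset A(r'w)\cap A(r''w).$$
By (6) with $v=r'w$, some $z''$ lies in both $A(mz'm)$ and $A(m)$. Then $wz''\in A(r)\cap A(r'')$.

Let $\Omega=R/{\approx}$, with action $\langle r\rangle z=\langle rz\rangle$, and let $o=\langle m\rangle$. Then $or=\langle r\rangle$ for $r\in R$, and
$$r\in R,\quad rz\in N\quad\Longrightarrow\quad\langle r\rangle zm=o.\tag{7}$$
In particular, (i) holds.

**Step 4: proof of (ii).** Call a finite set $S\subset\Omega$ *full* if $o\in Szmm$ for all $z\in M$. The set $oF$ is full. Indeed, $zm\in L$, so $azm\in N$ for some $a\in F$, and (i) applies.

If $S$ is full, so is $Sz$. Call a full set *minimal* if it has the least possible cardinality $d$. Every $z\in M$ maps a minimal full set bijectively onto a minimal full set. Each point $\langle r\rangle=or$ belongs to a minimal full set, namely $Smmr$ for any minimal full $S$.

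Fix a minimal full set $S=\{\omega_1,\dots,\omega_d\}$. By (7), we may choose $b_1,\dots,b_d$ successively so that $q_i=b_1mm\cdots b_imm$ satisfies $\omega_iq_i=o$. Put $q=q_d$, and write $q=q_if_i$.

Every full set $S'$ satisfies $o\in S'q_i$, and therefore $\omega_iq=of_i\in S'q$. Thus $Sq\subset S'q$, with equality when $S'$ is minimal. Since minimal full sets cover $\Omega$, we get $\Omega q=Sq$. This is a minimal full set, which proves (ii).

**Step 5: simultaneous completion.** If $r_1\approx\dots\approx r_k$, then there is $z$ with $r_iz\in N$ for all $i$. To see this by induction, suppose $r_1z,\dots,r_{k-1}z\in N$. Then $r_kzm\approx r_1zm\approx m$, so some $z'$ satisfies $r_kzmz',\,mz'\in N$. The element $zmz'$ works for all $i\le k$.

We deduce that for each finite $R'\subset R$ there is $U\in M$ with
$$r\in R',\quad n\in N,\quad \langle r\rangle Unm=o\quad\Longrightarrow\quad rU\in N.\tag{8}$$
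Choose $z$ such that $mqz\in N$, and $rqz\in N$ for every $r\in R'$ with $\langle r\rangle q=oq$. Put $U=qz$. By (7), $oUnm=o$ for all $n\in N$. If also $\langle r\rangle Unm=o$, then $\langle r\rangle q=oq$, because $znm$ is injective on $D$. This proves (8).

**Step 6: proof of (iii).** Let $L_0=\{l_1,\dots,l_k\}$ and $R_1=R_0$. For $j=1,\dots,k$, choose $U_j$ satisfying (8) for $R_j$, and put $R_{j+1}=R_jU_jF$.

Next choose $a_k,a_{k-1},\dots,a_1\in F$, in this order, so that
$$n_j:=a_j\,(U_{j+1}a_{j+1}\cdots U_ka_k)\,l_j\in N.$$
This is possible because $l_j\in L$. Set $W_0=U_1a_1\cdots U_ka_k$.

For $r\in R_0$ we have $rW_0l_j=r'U_jn_j$ with $r'\in R_j$. If $orW_0l_jm=o$, then (8) gives $r'U_j\in N$. Hence $rW_0l_j\in N$. ∎

## 4. Proof of Theorem 2

Recode so that $\pi$ is one-block. Choose a synchronizing word of $X$ whose image is synchronizing for $Y$. After passing to higher block presentations of both shifts, we have a synchronizing symbol $*$ of $X$ whose image $\diamond$ is synchronizing for $Y$. The maps back to the original presentations are one-block, so it suffices to treat this case.

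### The monoids

Let $M$ be the set of words $v$, possibly empty, such that $v\diamond$ belongs to $\mathcal L(Y)$ and begins with $\diamond$. Let $N$ be the set of $v\in M$ such that $v\diamond$ has a preimage beginning and ending with $*$. By synchronization, both are monoids under concatenation. Let $F=\{v\in M:|v|\le\tau+1\}$.

Any preimage $u$ of $v\diamond$ extends to a word $*cuc'*$ with $|c|,|c'|\le\tau$. This gives (M1).

If $vM$ meets $N$, we can choose $u$ to begin with $*$. Extending it to $uc'*$ shows that $v\diamond\pi(c')\in N\cap vF$. The other half of (M2) is symmetric.

Take $m,q,\Omega,o,D$ from Proposition 4, and put $\kappa=|q|$.

### Markings

For $y\in Y$, let $T(y)=\{t:y_{[t-\kappa,t]}=q\diamond\}$. A *marking* of $y$ is a map $\omega:T(y)\to D$ such that
$$\omega_{t'}=\omega_t\,y_{[t,t')}\qquad(t<t'\text{ in }T(y)).\tag{9}$$
Extend $\omega$ by a blank symbol outside $T(y)$. The marked points $(y,\omega)$ form a subshift. By Proposition 4(ii), any one nonblank value determines the marking, so each $y$ has at most $|D|$ markings.

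Let $X^*$ be the set of points of $X$ containing $*$ infinitely often in both directions. It contains all doubly transitive points and is dense.

Let $x\in X^*$, $y=\pi x$ and $t\in T(y)$. Choose $i\le t-\kappa$ and $j\ge t$ with $x_i=x_j=*$. Then $oy_{[i,t)}\in D$ and $y_{[i,j)}\in N$. By Proposition 4(i) and (ii), the following two rules define the same element:

- **Left rule:** $\omega_t=oy_{[i,t)}$.
- **Right rule:** $\omega_t$ is the unique element of $D$ with $\omega_t\,y_{[t,j)}\,m=o$.

Hence $\omega_t$ depends on neither $i$ nor $j$. The left rule shows that $\omega$ is a marking of $y$. Write $\tilde x=(x,\omega)$.

Let $\widetilde X$ be the closure of $\{\tilde x:x\in X^*\}$. Define
$$\alpha(x,\omega)=x,\qquad\tilde\pi(x,\omega)=(\pi x,\omega),\qquad\widetilde Y=\tilde\pi\widetilde X,\qquad\beta(y,\omega)=y.$$
The maps $\alpha,\beta$ are onto and at most $|D|$-to-one. The map $x\mapsto\tilde x$ is continuous on $X^*$ by the left rule, so $\alpha^{-1}(x)=\{\tilde x\}$ for $x\in X^*$.

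### Specification

Any word of $\widetilde X$ has the form $\tilde u=\tilde x_{[0,n)}$ with $x\in X^*$. Choose $i\le-\kappa$ with $x_i=*$, and choose $c$ with $|c|\le\tau$ and $x_{[i,n)}c*\in\mathcal L(X)$.

By the left rule, a point $x'\in X^*$ containing this word at position $i$ satisfies $\tilde x'_{[0,n)}=\tilde u$. By the right rule, $\tilde x'_{[0,n)}$ is already determined by the suffix $x_{[-\kappa,n)}c*$. Extend this suffix to
$$U=*\,c'\,x_{[-\kappa,n)}\,c\,*\in\mathcal L(X),\qquad |c'|\le\tau.$$
Every occurrence of $U$ in a point of $X^*$ then forces an occurrence of $\tilde u$ in the marked point. At most $\tau+\kappa+1$ symbols of $U$ lie on either side of that occurrence.

Two such words $U,U'$ can be joined by overlapping their end symbols $*$. Thus $\widetilde X$ has weak specification, and so does $\widetilde Y$.

They can also be joined through any word beginning and ending with $*$. If $X$ is mixing, such words exist in all large lengths. Since the margins above are bounded, this proves the last assertion of Theorem 2.

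### A gate

Choose $b\in M$ with $mqb\in N$, and put $v=mqbm\in N\cap R\cap L$. Let $s$ be a word of $\widetilde X$ such that $\alpha s$ is a preimage of $v\diamond$ beginning and ending with $*$. We show that $s$ is a gate.

Given $K$, let $R_0$ and $L_0$ consist of the elements of $R$ and $L$ of length at most $|v|+K+1$. Take $W_0$ from Proposition 4(iii). Let $W$ be any word of $\widetilde Y$ with $\beta W=W_0\diamond$.

Let $V=\tilde\pi(us)zWz'\tilde\pi(su')$ be as in the definition of a gate. Choose coordinates so that the two copies of $\tilde\pi s$ occupy $[0,|v|]$ and $[n-|v|,n]$. Choose $(y,\omega)\in\widetilde Y$ containing $V$ in this position. Choose $x,x'\in X^*$ such that $\tilde x$ contains $us$ and $\tilde x'$ contains $su'$ in the corresponding positions. Then $x_0=x'_n=*$, and
$$y_{[0,n)}=rW_0l,\qquad r=v\diamond\beta(z)\in R_0,\qquad l=\diamond\,\beta(z')\,v\in L_0.$$

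The positions $t=|mq|$ and $t'=n-|bm|$ belong to $T(y)$. The left rule for $x$ gives $\omega_t=oy_{[0,t)}$. The right rule for $x'$ gives $\omega_{t'}y_{[t',n)}m=o$. By (9), $oy_{[0,n)}m=o$. Proposition 4(iii) now gives $y_{[0,n)}\in N$.

Therefore there is $x''\in X^*$ that agrees with $x$ on $(-\infty,0]$, agrees with $x'$ on $[n,\infty)$, and projects to $y$ on $[0,n]$. Its image agrees with $\pi x$ on $(-\infty,|v|]$ and with $\pi x'$ on $[n-|v|,\infty)$. So its marking agrees

- with that of $x$ on $(-\infty,t]$, by the left rule;
- with that of $x'$ on $[t',\infty)$, by the right rule;
- with $\omega$ on $[t,t']$, by (9).

Thus $\tilde x''$ contains a preimage of $V$ that begins with $u$ and ends with $u'$. ∎

## 5. Approximate additivity of the fibre partition function

In this section and the next, we work in the setting of Theorem 1 and assume that $\pi$ is one-block with a gate $s$. Write $Z(a,b)=Z(y_{[a,b)})$, regarded as a random variable under $\nu$. For $a\le t\le b$, put
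$$\Delta(a,t,b)=\log\frac{Z(a,t)Z(t,b)}{Z(a,b)}\ge0.$$

**Proposition 5.** *There are $C,\zeta>0$ such that*
$$\nu\{\Delta(a,t,b)>\lambda\}\le Ce^{-\zeta\lambda}$$
*for all $a\le t\le b$ and all $\lambda\ge0$.*

*Proof.* By stationarity it suffices to treat $\Delta(a,0,b)$ with $a\le0\le b$. All constants below are independent of $a$ and $b$.

**Step 1: exits and entrances.** Let $Z^+(v)$ be the sum of $\Phi(u)$ over the preimages $u$ of $v$ with $us\in\mathcal L(X)$. Define $Z^-(v)$ in the same way using $su\in\mathcal L(X)$.

Each preimage of $v$ can be joined to $s$ by one of finitely many words of length at most $\tau$. By the pigeonhole principle, (3) and (4), there is $\delta>0$ such that every $v\in\mathcal L(Y)$ has an extension $vc\in\mathcal L(Y)$ with
$$|c|\le\tau,\qquad Z^+(vc)\ge\delta Z(vc).$$
In particular, $vc\,\pi(s)\in\mathcal L(Y)$. The symmetric statement holds for $Z^-$.

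Call $t\ge a$ an *exit* if
$$y_{[t,t+|s|)}=\pi s\quad\text{and}\quad Z^+(y_{[a,t)})\ge\delta Z(a,t).$$
Call $t\le b$ an *entrance* if
$$y_{[t-|s|,t)}=\pi s\quad\text{and}\quad Z^-(y_{[t,b)})\ge\delta Z(t,b).$$
We say an interval *contains* an exit or entrance if it contains the corresponding copy of $\pi s$.

Given $y_{[a,i)}=v$, the continuation $c\,\pi(s)$ has conditional probability at least some fixed $\epsilon\in(0,1)$, by (3). Iterating gives
$$\nu\big([i,i+K)\text{ contains no exit}\mid y_{[a,i)}\big)\le\eta_K:=(1-\epsilon)^{\lfloor K/(\tau+|s|)\rfloor}.\tag{10}$$
The symmetric bound holds for entrances, conditioning on the coordinates to the right.

If $us\in\mathcal L(X)$, then every word $\pi(us)z\in\mathcal L(Y)$ has a preimage beginning with $u$. Indeed, take $W$ from the gate property for $K=|z|+\tau$, and use weak specification to extend the word to $\pi(us)zcWc'\pi(s)$. It follows that if $t$ is an exit and $t'\ge t$, then
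$$\delta Q^{-1}B^{-(t'-t)}\le\frac{Z(a,t')}{Z(a,t)}\le B^{t'-t}.\tag{11}$$
Again there is a symmetric statement for entrances.

**Step 2: a position with bounded $\Delta$.** By weak specification and (3), there are $c_1,C_1>0$ with the following property. For any $W\in\mathcal L(Y)$, the probability that $W$ occurs within a given interval of length $|W|+\tau$, conditional on any word immediately to its left, lies between $c_1\nu[W]$ and $C_1\nu[W]$. The same holds when conditioning on the right. These constants do not depend on $W$.

Fix $K$ with $C_1\eta_K\le c_1/5$. Then take $W$ from the gate property for $K+\tau$. Put $\rho=c_1\nu[W]$ and $\ell=2K+|W|+\tau$.

Divide a block $[i,i+\ell)\subset[a,b)$ into left, middle and right parts of lengths $K$, $|W|+\tau$ and $K$. Consider three events:

- $E$: the word $W$ occurs in the middle part.
- $E^-$: $E$ holds and the left part contains no exit.
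- $E^+$: $E$ holds and the right part contains no entrance.

The events $E,E^-$ are determined by $y_{[a,i+\ell)}$, and $E^+$ is determined by $y_{[i,b)}$. By (10) and the choice of $K$,
$$\nu(E\mid y_{[a,i)})\ge\rho,\qquad\nu(E^-\mid y_{[a,i)})\le\rho/5,\qquad\nu(E^+\mid y_{[i+\ell,b)})\le\rho/5.$$

Take $J$ consecutive blocks in $[a,b)$. Apply the Azuma–Hoeffding inequality from left to right for $E$ and $E^-$, and from right to left for $E^+$. Outside a set of measure at most $3e^{-\rho^2J/50}$, more than $4\rho J/5$ blocks satisfy $E$, while each of $E^-$ and $E^+$ holds in fewer than $2\rho J/5$ blocks.

Some block then contains an exit $t$ in its left part, $W$ in its middle part, and an entrance $t'$ in its right part. By the gate property, every word counted in $Z^+(y_{[a,t)})$ can be joined to every word counted in $Z^-(y_{[t',b)})$ to form a preimage of $y_{[a,b)}$. Hence
$$Z(a,b)\ge\delta^2Q^{-2}B^{-\ell}Z(a,t)Z(t',b)\ge\delta^2Q^{-2}B^{-2\ell}Z(a,t)Z(t,b).$$
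So $\Delta(a,t,b)\le C_2$ for a fixed constant $C_2$.

**Step 3: moving this position to $0$.** For $k\ge1$, let $I=[-k,k]\cap[a,b]$. Outside a set whose measure is exponentially small in $k$, the following three statements hold.

1. The function $t\mapsto\log Z(a,t)$ oscillates by $O(k)$ on $I$. If $a>-2k$, this follows from (4). Otherwise (10) gives an exit in $[-2k,-k)$, and we use (11).
2. The function $t\mapsto\log Z(t,b)$ oscillates by $O(k)$ on $I$, by symmetry.
3. Some $t\in I$ has $\Delta(a,t,b)\le C_2$. If $a$ or $b$ lies in $I$, then $\Delta$ vanishes there. Otherwise apply Step 2 to $\lfloor2k/\ell\rfloor$ blocks in $[-k,k)$.

Together these give $\Delta(a,0,b)=O(k)$, which proves the proposition. ∎

## 6. Uniqueness and description for codes with a gate

For a measure $\mu$ on $X$, put
$$\mathrm{KL}_n(\mu)=\sum_{u\in\mathcal L_n(X)}\mu[u]\log\frac{\mu[u]}{\gamma(u)}\ge0.$$
The weights $\gamma$, and the strategy of deriving uniqueness from bounded error terms, follow Bowen [Bo] and Feng [F]. The new input is Proposition 5.

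**Lemma 6.** *There is $C$ such that every relative equilibrium state $\mu$ satisfies*
$$\mathrm{KL}_n(\mu)\le C\quad\text{and}\quad H_n(\mu)-nh(\mu)\le C\qquad\text{for all }n.$$

*Proof.* By Proposition 5, $\Lambda_{n+n'}\ge\Lambda_n+\Lambda_{n'}-C_3$ for a constant $C_3$. So $\Lambda_n-C_3$ is superadditive, and $\Lambda_n\le n\Lambda+C_3$. In the same way, (3) gives $H_n(\nu)\le nh(\nu)+\log Q$. Therefore
$$\begin{aligned}\mathrm{KL}_n(\mu)+H_n(\mu)&=H_n(\nu)+\Lambda_n-\int\log\Phi(x_{[0,n)})\,d\mu\\&\le n\Big(h(\nu)+\Lambda-\int\phi\,d\mu\Big)+C\\&=nh(\mu)+C,\end{aligned}$$
where the last equality is (F2). Both $\mathrm{KL}_n(\mu)$ and $H_n(\mu)-nh(\mu)$ are nonnegative, so both are at most $C$. ∎

Call a probability measure $\xi$ on $X$ *dominated* if there is $\epsilon_0>0$ such that $\xi[A]\ge1/2$ implies $\gamma(A)\ge\epsilon_0$, for all $n$ and all $A\subset\mathcal L_n(X)$.

The log-sum inequality gives
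$$\mu[A]\log\frac1{\gamma(A)}\le\mathrm{KL}_n(\mu)+\log2.$$
So, by Lemma 6, every probability measure bounded by a constant multiple of a relative equilibrium state is dominated.

**Lemma 7.** *Let $G$ be a finite set such that any two words of $X$ can be joined by a word whose length lies in $G$. Let $p\ge1$, and let $\xi,\xi'$ be dominated measures that are invariant and ergodic for $\sigma^p$. Then $\xi'=\sigma^g\xi$ for some $g\in G$.*

*Proof.* Suppose not. For each $g\in G$, put $\xi_g=\sigma^{-g}\xi'$ and choose a word $w_g$ with $\xi_g[w_g]\ne\xi[w_g]$.

By the ergodic theorem, there are sets $A_n\subset\mathcal L_n(X)$ with $\xi[A_n]\to1$ and the following property. Uniformly over the words of $A_n$, each $w_g$ occurs
$$\frac np(\sigma^i\xi)[w_g]+o(n)$$
times at positions congruent to $i$ modulo $p$, for every $i$. Choose $A'_n$ in the same way for $\xi'$.

Fix $k$, and let $n\to\infty$ through multiples of $p$. For each $1\le j<k$, $u\in A_{jn}$ and $u'\in A'_{(k-j)n}$, choose a word $ucu'\in\mathcal L(X)$ with $g=|c|\in G$. The number of occurrences of $w_g$ in this word at positions divisible by $p$ is
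$$\frac np\big(j\,\xi[w_g]+(k-j)\,\xi_g[w_g]\big)+o(n).$$
The length of $ucu'$ determines $g$. For large $n$, this count then determines $j$, and hence $u$ and $u'$. So all these words are distinct.

By (5), $\gamma(ucu')\ge\epsilon_1\gamma(u)\gamma(u')$ with $\epsilon_1>0$ independent of $k$ and $n$. For large $n$ we obtain
$$|G|=\sum_{g\in G}\gamma(\mathcal L_{kn+g}(X))\ge\epsilon_1\sum_{j=1}^{k-1}\gamma(A_{jn})\gamma(A'_{(k-j)n})\ge\epsilon_1\epsilon_0^2(k-1).$$
This is impossible for large $k$. ∎

Apply Lemma 7 with $p=1$ and $G=\{0,\dots,\tau\}$. It shows that any two ergodic relative equilibrium states coincide. By (F2), **the relative equilibrium state $\mu$ is unique and ergodic, and it is given by (1).**

*Proof of the lower bound in (2).* Fix $w\in\mathcal L(X)$. For every pair of words $u,u'$ with $|u|+|u'|=n$, choose $U=ucwc'u'\in\mathcal L(X)$ with $|c|,|c'|\le\tau$. By (5),
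$$\gamma(U)\ge\epsilon_2\gamma(u)\gamma(w)\gamma(u'),$$
with $\epsilon_2>0$ independent of the words. A word $U$ with a specified occurrence of $w$ arises from at most $\tau+1$ pairs. Thus
$$(\tau+1)\sum_{j=0}^{2\tau}\ \sum_{U\in\mathcal L_{n+|w|+j}(X)}\gamma(U)|U|_w\ge\epsilon_2(n+1)\gamma(w).$$
Divide by $n$ and use (1). This gives $\mu[w]\ge C^{-1}\gamma(w)$, and we sum over $w\in A$. In particular, $\mu$ has full support. ∎

*Proof of the upper bound in (2).* Let $A\subset\mathcal L_k(X)$ be nonempty, and let $0\le i\le n-k$. Put
$$f(y)=\frac1{Z(i,i+k)}\sum_{u\in A,\ \pi u=y_{[i,i+k)}}\Phi(u),$$
so that $\int f\,d\nu=\gamma(A)$. Submultiplicativity of $\Phi$ and Proposition 5 give, for every $\lambda\ge0$,
$$\begin{aligned}\gamma\{u\in\mathcal L_n(X):u_{[i,i+k)}\in A\}&\le\int\min\big\{1,\ f\,e^{\Delta(0,i,n)+\Delta(i,i+k,n)}\big\}\,d\nu\\&\le e^{2\lambda}\gamma(A)+2Ce^{-\zeta\lambda}.\end{aligned}$$
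Take $e^\lambda=\gamma(A)^{-1/4}$, average over $i$, and use (1). This gives the bound with $\theta=\min\{1/2,\zeta/4\}$. ∎

## 7. The Bernoulli property and the general case

A stationary finite-valued process is *weak Bernoulli* if the total variation distance between the joint law of $(x_{(-\infty,-k)},x_{[0,\infty)})$ and the product of its marginals tends to $0$ as $k\to\infty$. Such a process is isomorphic to a Bernoulli shift [FO].

The next lemma is essentially known; compare Bradley [Br] and Berbee [Bb]. We include a proof.

**Lemma 8.** *Let $\mu$ be an ergodic measure on a subshift with $H_n(\mu)\le nh(\mu)+C$ for all $n$. Then its Pinsker algebra consists of finitely many atoms $E,\sigma E,\dots,\sigma^{p-1}E$. The system is isomorphic to the product of a Bernoulli shift and a $p$-cycle. If $p=1$, it is weak Bernoulli.*

*Proof.* The mutual information between the past $x^-=x_{(-\infty,0)}$ and the future $x^+=x_{[0,\infty)}$ is
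$$\lim_n\,(2H_n(\mu)-H_{2n}(\mu))\le2C.$$
In particular, $\mu\ll\mu^-\times\mu^+$, where $\mu^\pm$ are the marginals.

By the Rokhlin–Sinai theorem, the Pinsker algebra equals each of the two one-sided tail algebras modulo null sets. A finite Pinsker-measurable partition is therefore a function of the past and also of the future, so its entropy is at most $2C$. Hence the Pinsker algebra has an atom $E$. By ergodicity it consists of finitely many cyclically permuted atoms.

Let $\xi=\mu(\cdot\mid E)$. Its past tail is trivial. Since $E$ is, modulo null sets, both a past event and a future event, we have $\xi\ll\xi^-\times\xi^+$. Let $f$ be the density.

For almost every $x^+$, the reverse martingale theorem gives
$$\mathbb E_{\xi^-}\big[f(\cdot,x^+)\mid x_{(-\infty,-k)}\big]\longrightarrow\int f(\cdot,x^+)\,d\xi^-=1\quad\text{in }L^1(\xi^-).$$
These $L^1$ distances are at most $2$. Integrating over $x^+$ shows that the process of consecutive $p$-blocks under $\xi$ is weak Bernoulli.

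Thus $(E,\xi,\sigma^p)$ is Bernoulli. By Ornstein's theorem [O], it is isomorphic to $S^p$ for a Bernoulli shift $S$. Both $\sigma$ and the product of $S$ with a $p$-cycle are towers of constant height $p$ over this system, so they are isomorphic. ∎

**Proof of Theorems 1 and 3.** Take the codes of Theorem 2. The functions $\phi\circ\alpha$ and $\psi\circ\beta$ are Bowen. Let $\tilde\nu$ be the equilibrium state of $\psi\circ\beta$.

We first argue as in [T, Y2]. By (F3), the invariant lifts of $\nu$ to $\widetilde Y$ are exactly the equilibrium states of $\psi\circ\beta$. By (F1), $\tilde\nu$ is the only such lift. Hence an invariant measure on $\widetilde X$ projects to $\nu$ if and only if it projects to $\tilde\nu$.

By (F3) applied to $\alpha$, the relative equilibrium states of $\phi$ over $\nu$ are therefore exactly the images of those of $\phi\circ\alpha$ over $\tilde\nu$. By Section 6 there is just one of the latter, say $\tilde\mu$. It is ergodic and fully supported, and it satisfies (1) and (2). This proves Theorem 1(a) and Theorem 3, with $\mu=\alpha\tilde\mu$.

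Since $\alpha$ is one-block and preserves entropy, Lemma 6 gives
$$H_n(\mu)\le H_n(\tilde\mu)\le nh(\mu)+C.$$
This is (b). Lemma 8 then gives the first assertion of (c).

Finally, suppose $X$ is mixing. Apply Lemma 8 to $\tilde\mu$, obtaining $p$ and $E$. The measure $\xi=\tilde\mu(\cdot\mid E)\le p\tilde\mu$ is dominated and $\sigma^p$-ergodic. By Theorem 2, we may apply Lemma 7 on $\widetilde X$ with $\xi'=\xi$ and $G=\{g\}$, where $g$ is large and $g\equiv1\pmod p$. This yields $\xi=\sigma\xi$, so $p=1$. Hence $\tilde\mu$ is weak Bernoulli, and so is its one-block image $\mu$. ∎
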